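# Exact Thermodynamics and Magnetization of Gases with Lorentz Violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gases governed by the Standard-Model Extension (SME) are studied beyond the lowest-order, ideal, nonrelativistic approximation. The pressure and polarization for the general spin-½ hamiltonian quadratic in momentum are obtained exactly, to all orders in its forty parameters. The residual polarization at high temperature is found in closed form and is shown to survive interactions in both the classical and the Fermi gas. For the relativistic gas, the magnetization is calculated to first order in Lorentz violation at all temperatures and densities, for operators of arbitrary dimension and any anomalous moment. The residual magnetic moment is not proportional to the residual polarization. It can vanish or have the opposite sign. For minimal operators and a Dirac moment, the magnetization due to spin couplings is exactly independent of the applied field at fixed chemical potential.

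## I. Introduction

Small departures from Lorentz symmetry are a possible low-energy trace of a theory that unifies gravity with quantum physics. The Standard-Model Extension (SME) describes them within effective field theory [1]. No such departure has been established, and many of the coefficients are tightly bounded [2]. The free-fermion operators have been classified at every mass dimension [3], and their electromagnetic couplings have been applied to particles in Penning traps [4].

The statistical mechanics of the SME was developed by Colladay and McDonald [5]. They treated the nonrelativistic ideal gas to first order in the minimal coefficients, with no applied field. They found that scalar quantities change only through an effective mass and that a derivative-spin coupling produces a temperature-independent polarization. They suggested bounding this coupling through the residual magnetic moment of a hot gas.

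Later work considered trapped condensates [6] and relativistic gases with first-order dispersion relations and a density-dependent mean-field interaction [7]. Massless gases in single timelike backgrounds at zero field [8], the nonrelativistic response to axial torsion [9], and fluids with dimension-five operators [10] have also been studied. To our knowledge, three things are still missing: a solution of the model of Ref. [5] with all couplings present, control of interactions beyond mean field, and the magnetic moment for general coefficients. This paper supplies them.

Several known tools are used. The sphere average of section II is the Weyl functional calculus of the Pauli matrices [11]. The use of relative entropy to compare interacting and free gases follows Ref. [12]. The weak-field expansion is the usual Wigner-function method [13]. The cancellation of higher Landau levels is known for the axial current, where it gives the chiral separation effect [14].

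Section II sets up the formalism, and section III solves the single particle problem. Sections IV, V and VI treat classical, Fermi and Bose gases. Section VII derives the relativistic magnetization, and section VIII extends it to fields of any strength. Section IX contains the conclusions.

## II. Notation and Formalism

We set $\hbar=c=1$, $\beta=1/kT$ and $n_Q=(mkT/2\pi)^{3/2}$. Equilibrium states maximize the entropy at given mean energy and particle number. The gas occupies a periodic cube of volume $V$, and the thermodynamic limit is understood unless stated otherwise.

The hamiltonian of Refs. [5, 15] is $H=h_0+\mathbf h\cdot\boldsymbol\sigma$, with

$$
h_0=\frac{p^2}{2m}+A+C_j\frac{p_j}{m}+F_{jk}\frac{p_jp_k}{2m},\qquad
h_l=B_l+D_{jl}\frac{p_j}{m}+G_{jkl}\frac{p_jp_k}{2m}.
\tag{1}
$$

Here $F$ and $G$ are symmetric in $j,k$, and we write $(\mathrm{Tr}\,\mathbf G)_l=G_{jjl}$. Equation (1) is the most general hermitian $2\times2$ matrix of degree two in $\mathbf p$. Through section VI its parameters are not assumed to be small.

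The energies $h_0\pm|\mathbf h|$ contain the square root of a quartic polynomial, which obstructs direct integration. We therefore replace $\boldsymbol\sigma$ by an ordinary vector $\mathbf u$ and define

$$
\Lambda_{jk}(\mathbf u)=\delta_{jk}+F_{jk}+G_{jkl}u_l,\qquad
\xi_j(\mathbf u)=C_j+D_{jl}u_l,
$$

$$
\Delta(\mathbf u)=(\det\Lambda)^{-1/2},\qquad
\varepsilon(\mathbf u)=A+\mathbf B\cdot\mathbf u-\frac{\boldsymbol\xi\cdot\Lambda^{-1}\boldsymbol\xi}{2m}.
\tag{2}
$$

Completing the square gives

$$
h_0+\mathbf h\cdot\mathbf u=\frac{1}{2m}(\mathbf p+\Lambda^{-1}\boldsymbol\xi)\cdot\Lambda\,(\mathbf p+\Lambda^{-1}\boldsymbol\xi)+\varepsilon(\mathbf u).
\tag{3}
$$

Our only assumption is the stability condition

$$
\Lambda(\mathbf u)>0\quad\text{for all }|\mathbf u|\le1 .
\tag{4}
$$

Apart from its borderline case, this condition is necessary. The lower band is the minimum of (3) over $|\mathbf u|\le1$, so it is unbounded below if any of these matrices has a negative eigenvalue.

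For a function $X(\mathbf u)$, define

$$
\mathcal W[X]=\frac{d}{dr}\left[r\int\frac{d\Omega_{\mathbf n}}{4\pi}X(r\mathbf n)\right]_{r=1}
=\int_{|\mathbf u|=1}\frac{d\Omega}{4\pi}\,(1+\mathbf u\cdot\nabla)X .
\tag{5}
$$

Then, for every smooth function $\varphi$,

$$
\mathrm{tr}\,\varphi(H)=2\,\mathcal W[\varphi(h_0+\mathbf h\cdot\mathbf u)],\qquad
\mathrm{tr}\,\boldsymbol\sigma\varphi(H)=2\,\mathcal W[\mathbf u\,\varphi(h_0+\mathbf h\cdot\mathbf u)].
\tag{6}
$$

To see this, note that $\mathbf h\cdot\mathbf n$ is uniformly distributed on $[-|\mathbf h|,|\mathbf h|]$. The bracket in (5) therefore equals $(2|\mathbf h|)^{-1}\int_{-r|\mathbf h|}^{r|\mathbf h|}\varphi(h_0+t)\,dt$. Its derivative at $r=1$ is the mean of $\varphi(h_0\pm|\mathbf h|)$, which proves the first identity. The second follows by applying the first to an antiderivative of $\varphi$ and differentiating in $\mathbf h$.

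Now let $\varphi$ and $\varphi'$ decay exponentially at large energy. Condition (4) holds uniformly on a slightly larger ball, so the momentum integral commutes with $\mathcal W$. An affine change of variables in (3) then gives

$$
\int\!\frac{d^3p}{(2\pi)^3}\,\mathrm{tr}\,\varphi(H)
=2\,\mathcal W\!\left[\Delta\int\!\frac{d^3p}{(2\pi)^3}\,\varphi\Big(\frac{p^2}{2m}+\varepsilon\Big)\right].
\tag{7}
$$

The same formula holds with $\boldsymbol\sigma$ inserted on the left and $\mathbf u$ on the right. The remaining momentum integral is that of a conventional gas.

## III. Single Particle Systems

Taking $\varphi(E)=e^{-\beta E}$ in (7) gives the exact partition function and polarization $\mathbf s=\langle\boldsymbol\sigma\rangle$:

$$
Z^{(1)}=2n_QV\,\mathcal W[\Delta e^{-\beta\varepsilon}],\qquad
\mathbf s^{(1)}=\frac{\mathcal W[\mathbf u\,\Delta e^{-\beta\varepsilon}]}{\mathcal W[\Delta e^{-\beta\varepsilon}]}.
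\tag{8}
$$

To compare with perturbation theory, use $\mathcal W[1]=1$, $\mathcal W[u_ju_k]=\delta_{jk}$, and the vanishing of odd moments. Expanding $\ln\Delta=-\frac12\mathrm{Tr}\ln\Lambda$ and $\varepsilon$ through second order yields

$$
\ln\frac{Z^{(1)}}{2n_QV}\simeq-\beta A-\tfrac12\mathrm{Tr}F
+\tfrac14(F_{jk}F_{jk}+G_{jkl}G_{jkl})
+\frac{\beta}{2m}(C_jC_j+D_{jl}D_{jl})
+\tfrac12\left|\beta\mathbf B+\tfrac12\mathrm{Tr}\,\mathbf G\right|^2,
\tag{9}
$$

$$
s^{(1)}_l\simeq-\beta B_l-\tfrac12(\mathrm{Tr}\,\mathbf G)_l+\tfrac12F_{jk}G_{jkl}+\frac{\beta}{m}C_jD_{jl}.
\tag{10}
$$

The linear terms are the results of Ref. [5]. By second order every coupling affects the scalar thermodynamics, and a temperature-independent polarization can occur even if $\mathrm{Tr}\,\mathbf G=0$.

The exact residual polarization is the $\beta\to0$ limit of (8):

$$
\mathbf s_\infty=\frac{\mathcal W[\mathbf u\,(\det\Lambda)^{-1/2}]}{\mathcal W[(\det\Lambda)^{-1/2}]}.
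\tag{11}
$$

It is independent of $A$, $B$, $C$ and $D$ to all orders. As a check, take $F=0$ and $G_{jkl}=x\,\delta_{jk}\delta_{l3}$. Then (11) gives $s_{\infty,3}=-\tanh(\frac32\,\mathrm{artanh}\,x)$, as it must for two species of masses $m/(1\pm x)$.

If $B=C=D=0$, then $\varepsilon$ is constant. In that case $\mathbf s^{(1)}=\mathbf s_\infty$ at every temperature, and $Z^{(1)}$ has the conventional form with the exact effective mass

$$
m^*=m\,\mathcal W[\Delta]^{2/3}.
\tag{12}
$$

## IV. Classical Gas

Consider $N$ particles whose translational motion is classical and whose spins are quantum mechanical. Let them have any spin-independent potential energy $U(\mathbf x_1,\dots,\mathbf x_N)$ for which $e^{-\beta U}$ is integrable. Traps, hard cores and many-body forces are allowed. The momentum integrals and spin traces factor from the position integrals, so

$$
Z_N=\frac{1}{N!}\Big(2n_Q\,\mathcal W[\Delta e^{-\beta\varepsilon}]\Big)^N\int d^{3N}x\;e^{-\beta U}.
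\tag{13}
$$

Lorentz violation thus adds $-NkT\ln\mathcal W[\Delta e^{-\beta\varepsilon}]$ to the free energy. This term is linear in $N$ and independent of $V$. The equation of state $P(n,T)$ and the coexistence curves are therefore unchanged to all orders.

The position integral also cancels from the spin expectation. The polarization per particle is exactly (8), in every phase and at every interaction strength.

## V. Quantum Gas - Fermions

Let $f_\nu(x)=-\mathrm{Li}_\nu(-x)$ be the Fermi-Dirac integrals, and put $\zeta(\mathbf u)=e^{\beta(\mu-\varepsilon(\mathbf u))}$. Applying (7) to $\ln(1+e^{\beta(\mu-E)})$ and to the Fermi occupancy gives

$$
P=2kTn_Q\,\mathcal W[\Delta f_{5/2}(\zeta)],\qquad
n=2n_Q\,\mathcal W[\Delta f_{3/2}(\zeta)],\qquad
n\,\mathbf s^{(Q)}=2n_Q\,\mathcal W[\mathbf u\,\Delta f_{3/2}(\zeta)].
\tag{14}
$$

All other thermodynamic quantities are derivatives of $P(T,\mu)$. When $B=C=D=0$, the factor $f_\nu(\zeta)$ comes out of $\mathcal W$. The gas then has mass (12) and polarization (11) at all temperatures and densities.

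For general couplings, $d\ln f_{3/2}/d\ln\zeta$ lies between $0$ and $1$, because the logarithmic derivative of an occupancy $f$ is $1-f$. Hence $f_{3/2}(\zeta)/f_{3/2}(e^{\beta\mu})-1$ and its gradient in $\mathbf u$ are $O(\beta)$, uniformly in $\mu$. It follows that

$$
\mathbf s^{(Q)}=\mathbf s_\infty+O(\beta),
\tag{15}
$$

uniformly in the density.

Next we add a pair interaction $U=\sum_{i<j}v_{ij}$, which may depend on spin. The total hamiltonian is the sum of quadratic forms $\mathcal H_0+U$, where $\mathcal H_0=\sum_iH(\mathbf p_i)$. Assume that

$$
U\ge-w_0N,\qquad v_{ij}\le v_+(\mathbf x_i-\mathbf x_j),
\tag{16}
$$

where $w_0\geq0$ is a constant and $v_+\ge0$ is an integrable scalar function. Put $w=w_0+\frac12n\int v_+$. In any finite periodic cube, the interacting and free gases at the same temperature and mean density then satisfy

$$
|\mathbf s^{\rm int}-\mathbf s^{\rm free}|\le\sqrt{2w/kT}.
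\tag{17}
$$

To prove this, let $\Gamma$ and $\Gamma_0$ be the two grand canonical states, with common mean particle number $\bar N$. Among states with this mean number, $\Gamma$ minimizes $\langle\mathcal H_0+U\rangle-TS$. Using $\Gamma_0$ as a trial state bounds the relative entropy:

$$
\mathrm{Tr}\,\Gamma(\ln\Gamma-\ln\Gamma_0)
=\beta\big[\langle\mathcal H_0\rangle-TS\big]_\Gamma-\beta\big[\langle\mathcal H_0\rangle-TS\big]_{\Gamma_0}
\le\beta\big(\langle U\rangle_{\Gamma_0}-\langle U\rangle_\Gamma\big)\le\beta w\bar N .
\tag{18}
$$

The last step uses (16) and Wick's theorem, by which the pair density of free fermions is at most $n^2$.

Fix a unit vector $\mathbf e$ and $t>0$. Put $s_0=\mathbf e\cdot\mathbf s^{\rm free}$ and $c(t)=\ln(\cosh t+s_0\sinh t)$. Let $X$ be the sum over particles of $y=t\,\mathbf e\cdot\boldsymbol\sigma-c(t)$. The Gibbs variational principle and the Golden-Thompson inequality, $\mathrm{Tr}\,e^{a+b}\le\mathrm{Tr}\,e^ae^b$, give

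$$
\langle X\rangle_\Gamma\le\beta w\bar N+\ln\mathrm{Tr}\,\Gamma_0e^X .
\tag{19}
$$

If $\hat f$ is the one-particle density matrix of $\Gamma_0$, then

$$
\ln\mathrm{Tr}\,\Gamma_0e^X=\ln\det\!\big[1+\hat f^{1/2}(e^y-1)\hat f^{1/2}\big]\le\mathrm{Tr}\,\hat f(e^y-1)=0,
\tag{20}
$$

where the last equality follows from the choice of $c(t)$.

Since $c(0)=0$, $c'(0)=s_0$ and $c''=1-c'^2\le1$, we have $c(t)\le s_0t+t^2/2$. Equation (19) therefore gives

$$
t\,\mathbf e\cdot(\mathbf s^{\rm int}-\mathbf s^{\rm free})\le\beta w+t^2/2 .
$$

Optimizing over $t$ and $\mathbf e$ proves (17).

The bound is uniform in the volume whenever $w$ is. Together with (15), it shows that the polarization of the interacting Fermi gas tends to exactly (11) at high temperature and fixed density.

## VI. Quantum Gas - Bosons

For bosons of integer spin $j$, replace $\boldsymbol\sigma$ in $H$ by the spin matrices $\mathbf J$, and assume (4) for $|\mathbf u|\le j$. The energies are $h_0+\ell|\mathbf h|$ with $\ell=-j,\dots,j$. Applying (6) to each pair $\pm\ell$ gives, for $\mu$ below the spectrum,

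$$
P=kTn_Q\sum_{\ell=-j}^{j}\mathcal W\!\left[\Delta(\ell\mathbf u)\,\mathrm{Li}_{5/2}\big(\zeta(\ell\mathbf u)\big)\right].
\tag{21}
$$

For $j=0$ this is a conventional gas with $m^*=m\det(1+F)^{-1/3}$. Its condensation temperature is multiplied by exactly $\det(1+F)^{1/3}$.

For nonzero spin, perturbation theory can fail near condensation. Take $j=1$ with only $D_{jl}=D\delta_{jl}$ present, and put $x=\beta D^2/2m$. Differentiating (21) in $\mu$ gives

$$
n=n_Q\left[\mathrm{Li}_{3/2}(e^{\beta\mu})+2\,\mathrm{Li}_{3/2}(e^{\beta\mu+x})+4x\,\mathrm{Li}_{1/2}(e^{\beta\mu+x})\right].
\tag{22}
$$

The last term diverges at the band bottom, so the infinite ideal gas does not condense at $T>0$ for any $D\ne0$. This mechanism is familiar from spin-orbit coupled bosons [16].

## VII. Relativistic Gas - Magnetization

A magnetic measurement determines $\mathbf M=\partial P/\partial\boldsymbol{\mathcal B}$, where $\boldsymbol{\mathcal B}$ is a uniform applied field. Gauge invariance places this field inside the Lorentz-violating operators, so $\mathbf M$ cannot be read off from (1). We return to the relativistic theory [3, 4], with charge $q$ and anomalous moment $\kappa$:

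$$
\mathcal L=\bar\psi\big(\gamma_\nu\pi^\nu-m-\tfrac12\kappa\,\sigma^{\mu\nu}\mathcal F_{\mu\nu}+\mathcal Q\big)\psi,
$$

$$
\mathcal Q=\mathcal S+i\mathcal P\gamma_5+\mathcal V_\mu\gamma^\mu+\mathcal A_\mu\gamma_5\gamma^\mu+\tfrac12\mathcal T_{\mu\nu}\sigma^{\mu\nu}.
\tag{23}
$$

Here $\mathcal F_{\mu\nu}$ is the field strength. The components of $\mathcal Q$ are real symmetrized polynomials of any degree in $\pi^\nu=iD^\nu$. In the minimal SME,

$$
\mathcal S=e_\nu\pi^\nu,\quad \mathcal P=f_\nu\pi^\nu,\quad
\mathcal V_\mu=c_{\mu\nu}\pi^\nu-a_\mu,\quad
\mathcal A_\mu=d_{\mu\nu}\pi^\nu-b_\mu,\quad
\mathcal T_{\lambda\mu}=g_{\lambda\mu\nu}\pi^\nu-H_{\lambda\mu}.
\tag{24}
$$

From here on we work to first order in $\mathcal Q$. As usual in effective field theory, extra high-energy modes caused by higher time derivatives are excluded. The vacuum term, which is independent of $T$ and $\mu$, is subtracted.

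Write the Dirac matrices using a second set of Pauli matrices, with $\gamma^0=\rho_3$, $\gamma_5=\rho_1$ and $\gamma^0\gamma^j=\rho_1\sigma^j$. The metric is $(+,-,-,-)$. Let $\boldsymbol{\mathcal V}$ and $\boldsymbol{\mathcal A}$ be the triples of lower-index spatial components, and put $t_j=\frac12\epsilon_{jkl}\mathcal T_{kl}$ and $\tau_j=\mathcal T_{0j}$. A mode of frequency $z$ obeys $(z-H_D+\gamma^0\mathcal Q)\psi=0$, where $\pi^\nu=(z,\boldsymbol\pi)$ and

$$
H_D=\rho_1\boldsymbol\sigma\cdot\boldsymbol\pi+m\rho_3-\kappa\rho_3\boldsymbol\sigma\cdot\boldsymbol{\mathcal B},
$$

$$
\gamma^0\mathcal Q=\mathcal V_0-\boldsymbol\sigma\cdot\boldsymbol{\mathcal A}
+\rho_1(\boldsymbol\sigma\cdot\boldsymbol{\mathcal V}-\mathcal A_0)
-\rho_2(\mathcal P+\boldsymbol\sigma\cdot\boldsymbol\tau)
+\rho_3(\mathcal S+\boldsymbol\sigma\cdot\mathbf t).
\tag{25}
$$

A shift $\delta z$ of one mode changes $PV$ by $-\eta(z)\,\delta z$. The function $\eta(z)=(e^{\beta(z-\mu)}+1)^{-1}-\theta(-z)$ accounts for both particles and antiparticles. The shifts within a degenerate level sum to minus the trace of $\gamma^0\mathcal Q$ on that level. Hence

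$$
\delta P=\frac1V\oint\frac{dz}{2\pi i}\,\eta(z)\,\mathrm{Tr}\left[(z-H_D)^{-1}\gamma^0\mathcal Q(z,\boldsymbol\pi)\right].
\tag{26}
$$

The contour surrounds the two branches of the spectrum separately and excludes the poles of $\eta$.

We expand (26) in $\boldsymbol{\mathcal B}$ using symmetrically ordered symbols. These multiply according to

$$
a\star b=ab+\tfrac{i}{2}q\,\epsilon_{jkl}\mathcal B_l\,\partial_ja\,\partial_kb+O(\mathcal B^2).
$$

The trace per volume of a product of two operators is the momentum integral of the ordinary product of their symbols.

At $\kappa=0$ we have $H_D^2=m^2+\boldsymbol\pi^2-q\boldsymbol\sigma\cdot\boldsymbol{\mathcal B}$, and the resolvent equals $\frac12\{z+H_D,(z^2-H_D^2)^{-1}\}$. The derivative term in $\star$ vanishes between functions of $p^2$, and it cancels in the anticommutator. Adding the term linear in $\kappa$, the symbol of the resolvent is

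$$
\frac{z+h_D}{z^2-E^2}+\frac{\mathcal N}{(z^2-E^2)^2}+O(\mathcal B^2),
\tag{27}
$$

where $h_D=\rho_1\boldsymbol\sigma\cdot\mathbf p+m\rho_3$, $E^2=m^2+p^2$, $p=|\mathbf p|$, and

$$
\begin{aligned}
\mathcal N&=-\tfrac q2\{z+h_D,\boldsymbol\sigma\cdot\boldsymbol{\mathcal B}\}-\kappa(z+h_D)\,\rho_3\boldsymbol\sigma\cdot\boldsymbol{\mathcal B}\,(z+h_D)\\
&=-(q+2m\kappa)(z\boldsymbol\sigma+\rho_1\mathbf p)\cdot\boldsymbol{\mathcal B}
-\big[qm+\kappa(z^2+E^2)\big]\rho_3\boldsymbol\sigma\cdot\boldsymbol{\mathcal B}\\
&\quad+2\kappa\rho_3(\boldsymbol\sigma\cdot\mathbf p)(\mathbf p\cdot\boldsymbol{\mathcal B})
-2\kappa z\rho_2\,\boldsymbol\sigma\cdot(\mathbf p\times\boldsymbol{\mathcal B}).
\end{aligned}
\tag{28}
$$

The first term of (27) gives the zero-field correction, which also follows from the known dispersion relation [3, 7]:

$$
\delta P_0=2\int\frac{d^3p}{(2\pi)^3}\sum_{z=\pm E}\frac{\eta(z)}{z}\,\big(m\mathcal S+z\mathcal V_0+\mathbf p\cdot\boldsymbol{\mathcal V}\big).
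\tag{29}
$$

For the second term, (25) and (28) give $\mathrm{tr}(\mathcal N\gamma^0\mathcal Q)=4\,\mathbf Y\cdot\boldsymbol{\mathcal B}$, with

$$
\mathbf Y=(q+2m\kappa)(z\boldsymbol{\mathcal A}+\mathcal A_0\mathbf p)-qm\,\mathbf t
+\kappa\left[2(\mathbf t\cdot\mathbf p)\mathbf p-(z^2+m^2+p^2)\mathbf t+2z\,\boldsymbol\tau\times\mathbf p\right].
\tag{30}
$$

Let $\bar{\mathbf Y}(z,p)$ be the average of $\mathbf Y$ over the directions of $\mathbf p$, and put $\boldsymbol\Phi=\eta\bar{\mathbf Y}/2z$. The double poles give

$$
\mathbf M=\frac{2}{\pi^2}\sum_{z=\pm E}\int_0^\infty p^2dp\;\frac{\partial\boldsymbol\Phi}{\partial(z^2)} .
$$

On each branch, $d/dp=\partial_p+2p\,\partial/\partial(z^2)$. One integration by parts yields

$$
\mathbf M=-\frac{1}{2\pi^2}\int_0^\infty dp\sum_{z=\pm E}\frac{\eta(z)}{z}\,\frac{\partial}{\partial p}\big[p\,\bar{\mathbf Y}(z,p)\big],
\tag{31}
$$

where the derivative is taken at fixed $z$. This is the zero-field magnetization for operators of any dimension.

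Operators containing the field strength explicitly [4] are easily included. A term $\mathcal B_l\mathcal Q^{(l)}$ adds to $M_l$ the expression (29) evaluated for $\mathcal Q^{(l)}$.

For the minimal SME, define

$$
g_j=\tfrac12\epsilon_{jkl}g_{kl0},\qquad g'_j=\epsilon_{jkl}g_{k0l},\qquad H_j=\tfrac12\epsilon_{jkl}H_{kl}.
$$

The angular averages required in (30) are

$$
\mathcal A_j\to zd_{j0}-b_j,\qquad \mathcal A_0p_j\to\tfrac13p^2d_{0j},\qquad \mathbf t\to z\mathbf g-\mathbf H,
$$

$$
(\mathbf t\cdot\mathbf p)\mathbf p\to\tfrac13p^2(z\mathbf g-\mathbf H),\qquad
\boldsymbol\tau\times\mathbf p\to-\tfrac13p^2\mathbf g'.
$$

The derivative in (31) multiplies each explicit $p^2$ by three. Setting $z^2=m^2+p^2$ afterwards gives

$$
\mathbf M=\frac{1}{2\pi^2}\int_0^\infty dp\sum_{z=\pm E}\eta(z)\left[(q+2m\kappa)\,\mathbf R+2\kappa p^2\Big(\mathbf g+\mathbf g'-\frac{\mathbf H}{z}\Big)\right],
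\tag{32}
$$

$$
R_j=b_j+mg_j-z\,d_{j0}-\frac{p^2}{z}\,d_{0j}-\frac mz\,H_j .
\tag{33}
$$

Two known limits check this result at $\kappa=0$. At $T=0$ the $b_j$ term is $q\,p_Fb_j/2\pi^2$, where $p_F$ is the Fermi momentum. This is the reciprocal of the chiral separation effect [14]. As $m\to0$ the $d$ terms become $-q(d_{j0}+d_{0j})(\mu^2/4\pi^2+k^2T^2/12)$, which contains the coefficient known from anomalous transport [17].

Now consider a nondegenerate gas with negligible antiparticle density. Put $\mathfrak m=q/2m+\kappa$, and let $K_\nu=K_\nu(\beta m)$ be the modified Bessel functions. The substitution $p=m\sinh\theta$ gives $n=e^{\beta\mu}m^2kTK_2/\pi^2$ and

$$
\frac{M_j}{n}=\frac{\mathfrak m\beta}{K_2}\Big[(b_j+mg_j)K_1-H_jK_0-\tfrac m2d_{j0}(K_2+K_0)-\tfrac m2d_{0j}(K_2-K_0)\Big]
+\kappa\Big[g_j+g'_j-\frac{H_jK_1}{mK_2}\Big].
\tag{34}
$$

For $kT\ll m$ we have $K_1/K_2\simeq1-3kT/2m$ and $K_0/K_2\simeq1-2kT/m$. In terms of the standard combinations [15]

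$$
\tilde b_j=b_j+mg_j-md_{j0}-H_j,\qquad \tilde d_j=md_{0j}+\tfrac12md_{j0}-\tfrac12H_j,
$$

and omitting terms that vanish with $kT/m$, the moment per particle is

$$
\frac{\mathbf M}{n}=\mathfrak m\left[\beta\tilde{\mathbf b}-\frac{3\tilde{\mathbf b}}{2m}-\frac{\tilde{\mathbf d}}{m}\right]
+\kappa\left[\mathbf g+\mathbf g'-\frac{\mathbf H}{m}\right].
\tag{35}
$$

For comparison, the parameters listed in Ref. [5] give $\mathbf B=-\tilde{\mathbf b}$ and $\frac12\mathrm{Tr}\,\mathbf G=(\tilde{\mathbf d}+\mathbf b)/m-\mathbf g-\mathbf g'$. The polarization at the same order is therefore

$$
\mathbf s=\beta\tilde{\mathbf b}-\frac{\tilde{\mathbf d}+\mathbf b}{m}+\mathbf g+\mathbf g' .
\tag{36}
$$

The relation $\mathbf M=n\,\mathfrak m\,\mathbf s$ holds for the Curie term but fails for the temperature-independent term. Two cases show this.

1. If only $\mathbf g'$ is nonzero, then $\mathbf s=\mathbf g'$ but $\mathbf M=n\kappa\mathbf g'$. The Dirac moment drops out. For electrons, the signal is smaller than $n\,\mathfrak m\,\mathbf s$ by the factor $\kappa/\mathfrak m\approx10^{-3}$.
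2. If $\kappa=0$ and only $\mathbf b=\mathbf H$ is nonzero, then $\mathbf s=-\mathbf b/2m$ but $\mathbf M=+n\,\mathfrak m\,\mathbf b/2m$. The sign is reversed.

The first case can be checked directly. The nonrelativistic reduction of the $\boldsymbol\tau$ term in (25) is $-\frac{i}{2m}[\boldsymbol\sigma\cdot\boldsymbol\tau,\boldsymbol\sigma\cdot\boldsymbol\pi]$. Its spin-independent part is $-\frac{i}{2m}[\tau_j,\pi_j]=\frac{q}{2m}\mathbf g'\cdot\boldsymbol{\mathcal B}$. Each particle thus carries a fixed moment $-q\mathbf g'/2m$, which is absent from (1) and cancels the Dirac moment of the polarized spins.

## VIII. Relativistic Gas - Strong Fields

For the minimal SME with $\kappa=0$, equation (26) can be evaluated without expanding in the field. Take $\boldsymbol{\mathcal B}$ along the third axis and put $\Pi=\boldsymbol\sigma\cdot\boldsymbol\pi$.

The branches $z=\pm(m^2+\Pi^2)^{1/2}$ have projectors $\frac12(1+H_D/z)$. We trace over the $\rho$ matrices and discard terms odd in $\boldsymbol\pi$, which vanish by spatial inversion. This leaves

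$$
\begin{aligned}
\delta P=\frac1V\sum_\pm\mathrm{Tr}\,\frac{\eta(z)}{z}\Big[&c_{00}z^2-(a_0-me_0)z+c_{jk}\Pi\sigma^j\pi_k-d_{0k}\Pi\pi_k\\
&+\sigma^j\big(zb_j+mzg_j-z^2d_{j0}-mH_j\big)\Big].
\end{aligned}
\tag{37}
$$

Since $\pi_k=\frac12\{\Pi,\sigma^k\}$, cyclicity of the trace replaces $\Pi\pi_k$ by $\Pi^2\sigma^k$. The $b$, $d$, $g$ and $H$ terms in the bracket then combine into $z\,\boldsymbol\sigma\cdot\mathbf R$, with $p^2$ replaced by $\Pi^2$ in (33).

The eigenvalues of $\Pi^2$ are $p_3^2+2l|q\mathcal B|$ with $l\ge0$, and each orbital has $|q\mathcal B|/2\pi$ states per unit area. Both values of $\sigma^3$ occur for $l\ge1$. Only $\sigma^3=\mathrm{sgn}(q\mathcal B)$ occurs for $l=0$. For any rapidly decaying $\varphi$, therefore,

$$
\frac1V\,\mathrm{Tr}\,\boldsymbol\sigma\varphi(\Pi^2)=\frac{q\boldsymbol{\mathcal B}}{2\pi^2}\int_0^\infty dp\,\varphi(p^2).
\tag{38}
$$

It remains to treat $c_{jk}$. By axial symmetry, the tensor $\mathrm{Tr}\,\varphi\,\Pi\sigma^j\pi_k$ is determined by its trace, its $33$ component, and its antisymmetric $12$ part. These equal $\mathrm{Tr}\,\varphi\Pi^2$, $\mathrm{Tr}\,\varphi\pi_3^2$, and zero. The last two values follow from $\{\Pi,\sigma^3\}=2\pi_3$ and $[\Pi,\sigma^3]\propto\sigma^1\pi_2-\sigma^2\pi_1$. Collecting terms,

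$$
\begin{aligned}
\delta P=\boldsymbol{\mathcal B}\cdot\mathbf M
+\frac{|q\mathcal B|}{2\pi^2}\sum_{l\ge0}(2-\delta_{l0})\int_0^\infty\!dp\sum_{z=\pm E_l}\frac{\eta(z)}{z}
\Big[&c_{00}z^2-(a_0-me_0)z\\
&+c_{33}p^2+(c_{11}+c_{22})\,l|q\mathcal B|\Big].
\end{aligned}
\tag{39}
$$

Here $E_l^2=m^2+p^2+2l|q\mathcal B|$, and $\mathbf M$ is the zero-field result (32) at $\kappa=0$.

The spin couplings enter the pressure exactly linearly in the field. At fixed $T$ and $\mu$, their magnetization neither saturates nor shows de Haas-van Alphen oscillations. The coefficients $g_{k0l}$ are absent from (39), so the cancellation found in section VII holds at every temperature, density and field strength.

## IX. Conclusion

The gas defined by the general quadratic hamiltonian is exactly solvable. Equations (8), (14) and (21) give its thermodynamics for all three statistics, and the results of Ref. [5] are the linear terms. The residual polarization has the closed form (11). Spin-independent interactions leave the classical polarization unchanged, and the pair interactions (16) leave the high-temperature limit of the Fermi gas unchanged.

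The magnetization is a different observable, given for operators of any dimension by (31). Bounds drawn from residual magnetic moments should use (35) in place of the polarization. For a Dirac particle with minimal couplings, the residual moment measures $\frac32\tilde{\mathbf b}+\tilde{\mathbf d}$ and not $\mathrm{Tr}\,\mathbf G$.

These results have three limits. The all-orders formulas are exact in the parameters of (1), which describes SME particles only at nonrelativistic momenta and was matched to the lagrangian at first order. The bound (17) is not proportional to the violation, so it fixes the high-temperature limit but gives no relative error for very small coefficients. The relativistic formulas are first order in Lorentz violation and omit interactions within the gas.

## References

[1] D. Colladay and V. A. Kostelecký, Phys. Rev. D **55**, 6760 (1997); **58**, 116002 (1998).

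[2] V. A. Kostelecký and N. Russell, Rev. Mod. Phys. **83**, 11 (2011).

[3] V. A. Kostelecký and M. Mewes, Phys. Rev. D **88**, 096006 (2013), arXiv:1308.4973.

[4] Y. Ding and V. A. Kostelecký, Phys. Rev. D **94**, 056008 (2016), arXiv:1608.07868.

[5] D. Colladay and P. McDonald, Phys. Rev. D **70**, 125007 (2004), hep-ph/0407354.

[6] D. Colladay and P. McDonald, Phys. Rev. D **73**, 105006 (2006).

[7] A. A. Araújo Filho and J. A. A. S. Reis, arXiv:2005.11453.

[8] R. L. J. Costa and R. F. Sobreiro, arXiv:2306.16511.

[9] C.-H. Wang and Y.-H. Wu, arXiv:2307.13647.

[10] M. Duarte and V. de Souza, arXiv:2609.11764.

[11] R. F. V. Anderson, J. Funct. Anal. **4**, 240 (1969).

[12] R. Seiringer, math-ph/0412086; math-ph/0601051. See also M. Lewin, P. T. Nam, and N. Rougerie, arXiv:1810.08370.

[13] D. Vasak, M. Gyulassy, and H.-T. Elze, Ann. Phys. (N.Y.) **173**, 462 (1987).

[14] M. A. Metlitski and A. R. Zhitnitsky, Phys. Rev. D **72**, 045011 (2005).

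[15] V. A. Kostelecký and C. D. Lane, J. Math. Phys. **40**, 6245 (1999); Phys. Rev. D **60**, 116010 (1999).

[16] T. D. Stanescu, B. Anderson, and V. Galitski, Phys. Rev. A **78**, 023616 (2008).

[17] K. Landsteiner, E. Megías, and F. Pena-Benitez, Phys. Rev. Lett. **107**, 021601 (2011).
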